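# A short proof of the Barnard–McConville theorem on filled graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnard and McConville proved that the canonical map from the weak order on permutations to the poset of maximal tubings of a graph is a lattice quotient map if and only if the graph is filled. We give a short proof from the definitions, which also covers the one-sided versions for meets and joins. Its main step is a single lemma about exchanging two consecutive letters of a permutation. We also give a short proof of their second theorem, which compares the Hopf-algebraic conditions of Reading and Ronco.

## 1. Introduction

### Definitions and statement

Let $G$ be a simple graph on $[n]=\{1,\dots,n\}$. The *components* of a set of vertices are those of the subgraph it induces, and a *tube* is a nonempty connected set of vertices. Two tubes are *separated* if their union is not a tube, that is, if they are disjoint and no edge joins them. A *tubing* is a set of tubes any two of which are nested or separated.

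A *top* of a tube $T$ in a tubing $X$ is a vertex of $T$ that lies in no smaller tube of $X$. In an inclusion-maximal tubing, each tube has exactly one top. There is a *flip* $X\to Y$ between maximal tubings if $Y$ is obtained from $X$ by replacing one tube $A$ with another tube $B$, and the top of $A$ in $X$ is less than the top of $B$ in $Y$. The poset $L_G$ of Forcey [6] and Ronco [12] consists of the maximal tubings, with $X\le Y$ if a sequence of flips leads from $X$ to $Y$.

We write permutations as words $w=w_1\cdots w_n$ and call the sets $\{w_1,\dots,w_j\}$ their *prefix sets*. Let $T_j(w)$ be the component of $\{w_1,\dots,w_j\}$ containing $w_j$. The canonical map $\Psi=\Psi_G:\mathfrak S_n\to L_G$ is
$$\Psi(w)=\{T_1(w),\dots,T_n(w)\}.$$
Equivalently, $\Psi(w)$ is the set of all components of all prefix sets of $w$.

An *inversion* of $w$ is a pair $(a,b)$ with $a<b$ and $b$ preceding $a$ in $w$. The *weak order* on $\mathfrak S_n$ is inclusion of inversion sets. We use two textbook facts about it [4, Chapter 3]: it is a lattice, and its cover relations are $UabV\lessdot UbaV$, where $a<b$ and $U,V$ are words.

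We say that $\Psi$ *preserves meets* if $\Psi(u\wedge v)$ is the greatest lower bound of $\Psi(u)$ and $\Psi(v)$ for all $u,v$, and similarly for joins. We do not assume that $L_G$ is a lattice. A *lattice quotient map* is a surjection preserving meets and joins.

The graph $G$ is *right-filled* if $jk$ is an edge whenever $i<j<k$ and $ik$ is an edge. It is *left-filled* if $ij$ is an edge under the same hypothesis, and *filled* if it is both.

**Theorem A** (Barnard–McConville [2, Theorem 1.1 and §4]). *The map $\Psi_G$ preserves meets if and only if $G$ is right-filled, and preserves joins if and only if $G$ is left-filled. In either case $L_G$ is a lattice. In particular, $\Psi_G$ is a lattice quotient map if and only if $G$ is filled.*

### Previous work

The only earlier proof I know is the original one [2]. It encodes maximal tubings as $G$-forests, describes flips of these forests, and imports the theory of $G$-permutations from [9]. A chain of ten statements in its §4.1 then reduces to connected graphs, analyses the lexicographically least linear extension of a forest, and shows by induction that $L_G$ is ordered by inclusion of inversion sets of forests. The converse uses a further lemma on passing to induced subgraphs, followed by a case analysis.

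Later work treats related questions. Analogous criteria are known for graphical zonotopes (Pilaud [8]) and for interval hypergraphs (Bergeron and Pilaud [3]). Gélinas [7] describes the order relation of every hypergraphic poset. Curien, Delcroix-Oger and Obradović [5] extend the description by inversions to the faces of right-filled nestohedra. Adenbaum et al. [1] prove that $L_G$ is a lattice for cyclically labelled cycles.

### What is new

The statements are due to Barnard and McConville, and the contribution here is the proof. We take any minimal element $y$ of a fibre of $\Psi$, without constructing it, and show that $\{w:w\ge y\}$ is a union of fibres (Lemma 2). Preservation of meets follows at once. The converse is one computation in $\mathfrak S_n$. The proof needs no $G$-forests, $G$-permutations, inversion sets of tubings, polytopes or theory of lattice congruences. The two facts about the weak order stated above are its only external inputs.

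The use of fibre minima as a lower adjoint is classical, and fibre minima also appear in [2], as does the three-letter obstruction behind the converse. The choice of the letters $c,d$ in Lemma 2 is inspired by Reading's subarc relation [11], but his classification of congruences is not used.

Section 2 translates the definitions into the language of words, and Section 3 proves Theorem A. Section 4 proves the other main theorem of [2].

## 2. Flips and swaps

A *swap* changes $UabV$ into $UbaV$. It is *upward* if $a<b$ and *downward* otherwise. Call it *active* if $a$ and $b$ lie in the same component of $U\cup\{a,b\}$, and *idle* otherwise. Here a word also denotes its set of letters.

The following lemma holds for every graph. It is the standard fact that the normal fan of a graph associahedron coarsens the braid fan (see [9]). We include a direct proof for completeness.

**Lemma 1.**

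1. *$\Psi$ maps $\mathfrak S_n$ onto the set of maximal tubings.*
2. *Two permutations have the same image if and only if they are connected by idle swaps.*
3. *The flips are exactly the images of the active upward swaps.*

*In particular, $\Psi$ is order-preserving.*

*Proof.* A *listing* of a tubing is an ordering of its tubes in which each tube comes after those it properly contains.

*Fibres are listings.* Every tube of a tubing has a top, because it is connected while its maximal proper subtubes in the tubing are pairwise separated. Distinct tubes cannot share a top, because intersecting tubes are nested. Hence a tubing with $n$ tubes is maximal and has unique tops. For $i<j$, the tube $T_i(w)$ is either contained in $T_j(w)\setminus\{w_j\}$ or separated from $T_j(w)$. So $T_1(w),\dots,T_n(w)$ is a listing of a maximal tubing, with tops $w_1,\dots,w_n$.

Conversely, let $T_1,\dots,T_r$ be a listing of a maximal tubing $X$. The unions $T_1\cup\dots\cup T_j$ strictly increase, since each adds a top. Choose $w$ having all of them as prefix sets. As $T_j$ is a component of the $j$th union, $X\subseteq\Psi(w)$. By maximality $X=\Psi(w)$, so $r=n$ and $T_j=T_j(w)$. This proves (1), and shows that reading off tops is a bijection from the listings of $X$ to $\Psi^{-1}(X)$.

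*The effect of a swap.* The listings of $UabV$ and $UbaV$ agree outside the two swapped positions. Let $A$ be the component of $a$ in $U\cup\{a\}$, and $B$ the component of $b$ in $U\cup\{b\}$. If the swap is idle, these positions hold $A,B$ in the first listing and $B,A$ in the second, so $\Psi$ is unchanged. If it is active, they hold $A,K$ and $B,K$, where $K$ is the component of $U\cup\{a,b\}$ containing $a$ and $b$. Thus $A$, with top $a$, is replaced by $B\ne A$, with top $b$. This is a flip exactly when $a<b$.

*Fibres are connected.* One listing of $X$ can be sorted into any other by repeatedly exchanging consecutive tubes that the target orders oppositely. Such tubes are not nested, so each step gives a listing of $X$. The corresponding swaps preserve $\Psi$ and are therefore idle. This proves (2).

*Every flip comes from a swap.* Let $X\to Y$ replace $A$ by $B$, and let $T_1,\dots,T_{n-1}$ be a listing of $X\cap Y$. Insert $A$ just before the first tube containing it, or at the end if there is none. This gives a listing of $X$ whose permutation has the $n-1$ distinct unions $T_1\cup\dots\cup T_j$ as prefix sets. Do the same with $B$. The two permutations share all their prefix sets but one, so they differ by a swap. By the computation above, that swap is active and upward. This proves (3). ∎

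The lemma also confirms that $\le$ is antisymmetric on $L_G$. Sum, over all tubes $T$ of $G$, the letter of $T$ that occurs last in $w$. Idle swaps preserve this sum, and active upward swaps decrease it.

## 3. Proof of Theorem A

**Lemma 2.** *Let $G$ be right-filled, and let $y$ be a permutation all of whose downward swaps are active. If $y\le v$ and $v'$ is obtained from $v$ by an idle swap, then $y\le v'$.*

*Proof.* Suppose that $y\le v$ and $y\not\le v'$. Then the swap removes an inversion of $y$. So $v=UbaV$ and $v'=UabV$, where $a<b$ and $b$ precedes $a$ in $y$. We show that this swap is active.

The segment of $y$ from $b$ to $a$ contains no letter $t$ with $a<t<b$. Otherwise the inversions $(a,t)$ and $(t,b)$ of $y$ would place $t$ between $b$ and $a$ in $v$. Hence this segment has two consecutive letters $d\,c$ with
$$c\le a<b\le d.$$
Their swap is downward, hence active. So $G$ has a path from $c$ to $d$ whose vertices occur in $y$ no later than $c$, and thus no later than $a$.

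Take a shortest subpath $p_0,\dots,p_m$ with $p_0\le a$ and $p_m\ge b$. The vertices $p_1,\dots,p_m$ are greater than $a$ and precede $a$ in $y$. They therefore precede $a$ in $v$, so they lie in $U\cup\{b\}$. Moreover,
$$p_0\le a<p_1\qquad\text{and}\qquad p_{m-1}<b\le p_m.$$
Since $G$ is right-filled, $a$ is adjacent to $p_1$, and $b$ is equal or adjacent to $p_m$. Thus $a$ and $b$ lie in the same component of $U\cup\{a,b\}$, a contradiction. ∎

**Right-filled graphs preserve meets.** Let $G$ be right-filled, let $X\in L_G$, and let $y$ be any minimal element of $\Psi^{-1}(X)$. By minimality, every downward swap of $y$ is active. We claim that for all $w$,
$$X\le\Psi(w)\iff y\le w.$$
The implication $\Leftarrow$ holds because $\Psi$ is order-preserving. If $X\le\Psi(w)$, then by Lemma 1 we can go from $y$ to $w$ by upward swaps and idle swaps. Upward swaps preserve the property of being $\ge y$, and so do idle swaps, by Lemma 2. This proves the claim.

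Consequently, for all $u,v\in\mathfrak S_n$,
$$X\le\Psi(u)\text{ and }X\le\Psi(v)\iff y\le u\wedge v\iff X\le\Psi(u\wedge v).$$
As $X$ was arbitrary, $\Psi(u\wedge v)$ is the greatest lower bound of $\Psi(u)$ and $\Psi(v)$. Since $\Psi$ is onto, the finite poset $L_G$ has all pairwise meets and a greatest element $\Psi(n\cdots21)$. It is therefore a lattice.

**Other graphs do not.** Suppose that $i<j<k$, that $ik$ is an edge, and that $jk$ is not. Let $V$ list the remaining letters in any order, and put
$$u=jkiV,\qquad v=kijV.$$
We have $v\le kjiV$, and $kjiV$ differs from $u$ by an idle swap. So $\Psi(v)\le\Psi(u)$, and their greatest lower bound is $\Psi(v)$.

In $u\wedge v$, the letter $i$ precedes $j$, as it does in $v$, and $j$ precedes $k$, as it does in $u$. Thus $u\wedge v$ and $v$ order $i$ and $k$ oppositely. Every swap of $i$ and $k$ is active, because $ik$ is an edge. By Lemma 1(2), $\Psi(u\wedge v)\ne\Psi(v)$, so $\Psi$ does not preserve meets.

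**Joins.** The relabelling $t\mapsto n+1-t$ of graphs, tubings and words commutes with $\Psi$. It reverses the weak order and all flips, and it exchanges right-filled and left-filled graphs. The statement for joins follows, and Theorem A is proved. ∎

## 4. The comparison of Reading's and Ronco's conditions

For each $n\ge0$, let $G_n$ be a filled graph on $[n]$. By Theorem A, the fibres of $\Psi_{G_n}$ form a lattice congruence $\Theta_n$. We recall the conditions compared in [2, §5], where they govern the subalgebra and subcoalgebra constructions originating in [10, 12].

For $I\subseteq[n]$, the graph $G/I$ has vertex set $[n]\setminus I$. Two vertices are adjacent in it if they are joined in $G$ by a path with all inner vertices in $I$. The sequence $(G_n)$ is:

- *admissible* if $G_{n+m}$ always induces $G_n$ on $[n]$, and the shift of $G_m$ on $\{n+1,\dots,n+m\}$;
- *restriction-compatible* if $G_n|_I$ and $G_n/I$, relabelled in increasing order, are always subgraphs of $G_{|I|}$ and $G_{n-|I|}$ respectively.

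An *arc* $(a,b,\epsilon)$ on $[n]$ consists of vertices $a<b$ and a word $\epsilon$ giving a sign to each integer strictly between them. The arc of a cover $UabV\lessdot UbaV$ has ends $a,b$, with sign $-$ on letters of $U$ and $+$ on letters of $V$. Every arc arises in this way. A congruence *contracts* an arc if it identifies the two permutations in some cover with that arc. The sequence $(\Theta_n)$ is:

- *translational* if whether $\Theta_n$ contracts $(a,b,\epsilon)$ depends only on the word $\epsilon$;
- *insertional* if, whenever $\Theta_n$ contracts $(a,b,\epsilon)$, the congruence $\Theta_{n+1}$ contracts $(a,b,\epsilon)$, $(a+1,b+1,\epsilon)$, and each $(a,b+1,\epsilon')$ obtained by inserting one sign into $\epsilon$.

**Theorem B** (Barnard–McConville [2, Theorem 1.2]). *For a sequence of filled graphs:*

1. *$(G_n)$ is admissible if and only if $(\Theta_n)$ is translational.*
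2. *$(G_n)$ is restriction-compatible if and only if $(\Theta_n)$ is insertional.*

We identify an arc with the set $S$ consisting of its two ends and its integers of sign $-$. Arcs on $[n]$ thus become the subsets of $[n]$ with at least two elements. The next lemma replaces the computation of generators of the congruence in [2, §4.4].

**Lemma 3.** *For a filled graph, the arc $S$ is uncontracted if and only if $S$ is a tube.*

*Proof.* Take any cover $UabV\lessdot UbaV$ with arc $S$, so that $S=(U\cup\{a,b\})\cap[a,b]$. By Lemma 1, it suffices to show that this swap is active exactly when $S$ is a tube. If $S$ is a tube, the swap is active by definition.

Conversely, suppose there is a path from $a$ to $b$ in $U\cup\{a,b\}$, and let $s<s'$ be consecutive elements of $S$. The path has no vertex strictly between $s$ and $s'$, so it has an edge $pq$ with $p\le s<s'\le q$. Since the graph is filled, $ss'$ is an edge. Hence $S$ is a tube. ∎

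*Proof of Theorem B.* (1) By Lemma 3, $(\Theta_n)$ is translational exactly when being a tube of $G_n$ is invariant under translation and change of $n$. Edges are the two-element tubes, and they determine all tubes. So this holds exactly when the presence of an edge $ab$ in $G_n$, for $a<b$, depends only on $b-a$. That condition clearly implies admissibility. Conversely, admissibility gives
$$ab\in E(G_n)\iff ab\in E(G_b)\iff\{1,b-a+1\}\in E(G_{b-a+1}).$$

(2) For $k\in[n+1]$, let $\delta_k:[n]\to[n+1]\setminus\{k\}$ be the increasing bijection. The operation $G\mapsto G/I$ can be performed one vertex at a time and preserves inclusion of graphs. Also, $G|_I$ is a subgraph of $G/([n]\setminus I)$. Restriction-compatibility is therefore equivalent to the following condition, for all $n$ and $k$:

> **(R)** If $\delta_k\{a,b\}$ is an edge of $G_{n+1}/\{k\}$, then $ab$ is an edge of $G_n$.

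The arcs obtained from $S$ in the definition of "insertional" are the sets $\delta_kS$ for $k\in[n+1]$, and the sets $\delta_kS\cup\{k\}$ for $\min S<k\le\max S$. By Lemma 3, being insertional is equivalent to the following condition, for all $n$ and all arcs $S$ on $[n]$:

> **(I)** If one of these sets is a tube of $G_{n+1}$, then $S$ is a tube of $G_n$.

Assume (R). If $\delta_kS$ or $\delta_kS\cup\{k\}$ is a tube of $G_{n+1}$, then $\delta_kS$ is a tube of $G_{n+1}/\{k\}$. So $S$ is a tube of $G_n$, which gives (I).

Assume (I), let $S=\{a,b\}$, and suppose that $\delta_kS$ is an edge of $G_{n+1}/\{k\}$. If it is an edge of $G_{n+1}$, then (I) shows that $ab$ is an edge of $G_n$. Otherwise its two ends are nonadjacent neighbours of $k$. Since $G_{n+1}$ is filled, $k$ must lie between them. Then (I) applies to the tube $\delta_kS\cup\{k\}$, and again $ab$ is an edge of $G_n$. This gives (R). ∎

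## References

1. B. Adenbaum, E. Barnard, M. Hlavacek, B. Kagy, N. R. T. Lesnevich, G. D. Nasr and K. Waddle, *The poset of maximal tubings of the cycle graph is a lattice*, arXiv:2510.09429.
2. E. Barnard and T. McConville, *Lattices from graph associahedra and subalgebras of the Malvenuto–Reutenauer algebra*, Algebra Universalis 82 (2021), Paper No. 2. Numbering refers to arXiv:1808.05670 (2018).
3. N. Bergeron and V. Pilaud, *Interval hypergraphic lattices*, arXiv:2411.09832.
4. A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Graduate Texts in Mathematics 231, Springer, 2005.
5. P.-L. Curien, B. Delcroix-Oger and J. Obradović, *Generalised flip order on the faces of nestohedra*, arXiv:2607.20132.
6. S. Forcey, *Extending the Tamari lattice to some compositions of species*, in *Associahedra, Tamari Lattices and Related Structures*, Progress in Mathematics 299, Birkhäuser, 2012.
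7. F. Gélinas, *Source characterization of the hypergraphic posets*, arXiv:2508.16006.
8. V. Pilaud, *Acyclic reorientation lattices and their lattice quotients*, Ann. Comb. 28 (2024), 1035–1092.
9. A. Postnikov, V. Reiner and L. Williams, *Faces of generalized permutohedra*, Doc. Math. 13 (2008), 207–273.
10. N. Reading, *Lattice congruences, fans and Hopf algebras*, J. Combin. Theory Ser. A 110 (2005), 237–273.
11. N. Reading, *Noncrossing arc diagrams and canonical join representations*, SIAM J. Discrete Math. 29 (2015), 736–750.
12. M. Ronco, *Generalized Tamari order*, in *Associahedra, Tamari Lattices and Related Structures*, Progress in Mathematics 299, Birkhäuser, 2012.
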